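\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\tail}{\mathrm{Tail}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}

\title[Nonlocal equations with monotone kernels]{Nonlocal equations with monotone kernels: regularity and a characterization of the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B65, 47G20, 35D30, 60J76}
\keywords{Nonlinear nonlocal equation; unimodal kernel; local boundedness; continuity; Harnack inequality}

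\begin{document}

\begin{abstract}
We study integro-differential equations with $p$-growth whose measurable kernel is comparable to a nonincreasing radial function $j$. No scaling or doubling condition is imposed on $j$. We prove local boundedness and an intrinsic oscillation estimate, with constants independent of $j$. We then give an explicit condition on $j$ that is necessary and sufficient for the scale-invariant Harnack inequality. For $p=2$, this characterizes the elliptic Harnack inequality for isotropic unimodal L\'evy processes and their bounded perturbations, and so answers a question of Malmquist and Murugan.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with local regularity for the equation
\begin{equation}\label{PDE}
\mathcal{L}u(x)\coloneqq\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is open, $1<p<\infty$, and the kernel $K$ is measurable and symmetric, with
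\begin{equation}\label{kernel}
\Lambda^{-1}j(|x-y|)\le K(x,y)\le\Lambda j(|x-y|)\quad\text{for a.e. }x,y\in\R^n
\end{equation}
for some $\Lambda\ge1$. Our only assumption on the profile $j:(0,\infty)\to[0,\infty)$ is that
\begin{equation}\label{levy}
j\text{ is nonincreasing}\qquad\text{and}\qquad 0<\int_{\R^n}\min\{1,|z|^p\}\,j(|z|)\,dz<\infty .
\end{equation}

The choice $j(t)=t^{-n-sp}$ gives equations of fractional $p$-Laplace type. Their De Giorgi--Nash--Moser theory is due to Kassmann \cite{Kas09} for $p=2$, and to Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16} and Cozzi \cite{Coz17} in general. Ok and Song \cite{OS25} extended it to all profiles satisfying the integrability condition in \eqref{levy} and such that, for some $0<s<\tilde s$,
\begin{equation}\label{OS}
t^{n+sp}j(t)\text{ is almost decreasing}\qquad\text{and}\qquad t^{n+\tilde sp}j(t)\text{ is almost increasing}.
\end{equation}
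See \cite{LT26,Sch26} for more recent work on kernels of nearly first order and on kernels given by measures. The first half of \eqref{OS} excludes kernels of order zero, and the second excludes truncated and tempered kernels. For linear equations of order close to zero, continuity was proved by Kassmann and Mimica \cite{KM17} and by Jarohs, Kassmann and Weth \cite{JKW}.

When $p=2$ and $K(x,y)=j(|x-y|)$, the operator $-\mathcal L$ generates an isotropic unimodal L\'evy process, and more is known. Sufficient conditions for the scale-invariant Harnack inequality were given in \cite{KiM12,Grz14,GK18}, and its stability was studied under scaling assumptions in \cite{CKW19}. The inequality can fail \cite[Example~5.5]{GK18}. Malmquist and Murugan \cite{MM22} showed that it can fail even for subordinate Brownian motions, and asked for a necessary and sufficient condition. The closest result to ours is due to Malmquist \cite[Theorem~1.4]{Mal25}. For L\'evy processes with $j(t)\le cj(2t)$ for all $t>0$, he proved the Harnack inequality under what is essentially condition \eqref{H2} below. He left the characterization open.

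We solve this problem for every $p$ and for measurable kernels. Malmquist's condition turns out to be necessary, and we find the condition which must replace doubling. We also show that local boundedness and an oscillation estimate hold under \eqref{levy} alone.

The main obstacle is that \eqref{levy} gives no Sobolev inequality with a gain of integrability, so the iteration of \cite{DKP16,OS25} is not available. Instead we write $j$ as a superposition of uniform kernels on balls, and arrange De Giorgi's iteration so that each step works for \emph{all} these kernels at once. Small balls are handled by a Faber--Krahn inequality, and large balls contribute with a favorable sign. As a result, $j$ drops out of the iteration.

\subsection{Assumptions and main results}
We assume \eqref{kernel} and \eqref{levy} throughout, and take $j$ right-continuous. As in the linear theory \cite{GK18}, the estimates are expressed through
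\[
m(r)\coloneqq\frac1{r^p}\int_{B_r}|z|^pj(|z|)\,dz,\qquad L(r)\coloneqq\int_{\R^n\setminus B_r}j(|z|)\,dz,\qquad h\coloneqq m+L,\qquad\theta\coloneqq\frac mh .
\]
Since $-rh'(r)=p\,\theta(r)h(r)$, the number $\theta(r)\in(0,1]$ is the order of the kernel at the scale $r$. For $j(t)=t^{-n-sp}$ we have $\theta\equiv s$.

Let $W^{j,p}(U)$ be the space of all $f\in L^p(U)$ with $\int_U\int_U|f(x)-f(y)|^pj(|x-y|)\,dx\,dy<\infty$. We write $g(t)\coloneqq|t|^{p-2}t$ and
\begin{align*}
\E(u,\zeta)&\coloneqq\frac12\int_{\R^n}\int_{\R^n}g(u(x)-u(y))(\zeta(x)-\zeta(y))K(x,y)\,dx\,dy,\\
\J_ru(x)&\coloneqq\int_{\R^n\setminus B_r(x)}|u(y)|^{p-1}j(|x-y|)\,dy .
\end{align*}
Let $u:\R^n\to\R$ be measurable, with $u\in W^{j,p}(U)$ and $\J_ru\in L^1(U)$ for all open $U\Subset\Omega$ and all $r>0$. This class contains the energy space used in \cite{OS25}. We call $u$ a \emph{weak subsolution} (\emph{supersolution}) to \eqref{PDE} if $\E(u,\zeta)\le0$ ($\ge0$) for all nonnegative $\zeta\in W^{j,p}(\R^n)$ with compact support in $\Omega$. It is a \emph{weak solution} if it is both. The nonlocal tail is
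\[
\tail(u;x_0,r)\coloneqq\bigg(\frac1{h(r)}\sup_{x\in B_r(x_0)}\int_{\R^n\setminus B_{2r}(x_0)}|u(y)|^{p-1}j(|x-y|)\,dy\bigg)^{1/(p-1)} .
\]
It is finite when $B_{2r}(x_0)\Subset\Omega$; see Section~\ref{sec:kernel}.

\begin{theorem}[Local boundedness]\label{thm:bdd}
Let $u$ be a weak subsolution to \eqref{PDE} and $B_{2r}(x_0)\Subset\Omega$. Then, with $c=c(n,p,\Lambda)$,
\[
\sup_{B_{r/2}(x_0)}u\le c\bigg(\theta(r)\fint_{B_{2r}(x_0)}u_+^{p-1}\,dx\bigg)^{1/(p-1)}+c\,\tail(u_+;x_0,r).
\]
\end{theorem}

For L\'evy processes, an estimate with the same factor $\theta(r)$ is \cite[Theorem~1.5]{GK18}.

\begin{theorem}[Continuity]\label{thm:osc}
Let $u$ be a weak solution to \eqref{PDE} and $B_{2r}(x_0)\Subset\Omega$. There are $\alpha>0$ and $c$, depending only on $n,p,\Lambda$, such that for $0<\rho\le r/2$,
\[
\osc_{B_\rho(x_0)}u\le c\left(\frac{h(r)}{h(\rho)}\right)^{\alpha}\bigg[\bigg(\fint_{B_{2r}(x_0)}|u|^{p-1}\,dx\bigg)^{1/(p-1)}+\tail(u;x_0,r)\bigg].
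\]
In particular, $u$ is continuous in $\Omega$ if $\int_{\R^n}j(|z|)\,dz=\infty$, and locally H\"older continuous if $\liminf_{r\to0}\theta(r)>0$.
\end{theorem}

\begin{theorem}[Harnack inequality at one scale]\label{thm:har}
Let $u$ be a weak solution to \eqref{PDE} which is nonnegative in $B_{2R}(x_0)\Subset\Omega$, and let $0<r\le R$. If $\theta(r)\ge\theta_1>0$, then
\begin{equation}\label{harnack}
\sup_{B_{r/2}(x_0)}u\le c\inf_{B_{r/2}(x_0)}u+c\left(\frac{h(R)}{h(r)}\right)^{1/(p-1)}\tail(u_-;x_0,R),
\end{equation}
where $c=c(n,p,\Lambda,\theta_1)$.
\end{theorem}

The next theorem is our main result. It identifies what is required at the scales where $\theta$ is small.

\begin{theorem}[Characterization of the Harnack inequality]\label{thm:char}
Let $j$ satisfy \eqref{levy} and let $R_0\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] For some kernel $K$ satisfying \eqref{kernel}, there are $C_H\ge1$ and $\kappa\in(0,1)$ such that
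\[
\sup_{B_{\kappa r}(x_0)}u\le C_H\inf_{B_{\kappa r}(x_0)}u
\]
whenever $x_0\in\R^n$, $r<R_0$, and $u:\R^n\to[0,\infty)$ is a bounded weak solution in $B_r(x_0)$.
\item[(b)] There are $\theta_0\in(0,1)$ and $A\ge1$ such that, for every $r<R_0$ with $\theta(r)\le\theta_0$,
\begin{align}
j(t)&\le A\,j(t+r)\quad\text{for all }t\ge r,\tag{H1}\label{H1}\\
r^nj(r)&\ge\theta(r)^Ah(r).\tag{H2}\label{H2}
\end{align}
\item[(c)] For every $\Lambda\ge1$ there is a constant $c$ such that \eqref{harnack} holds for every kernel satisfying \eqref{kernel}, every weak solution which is nonnegative in $B_{2R}(x_0)\Subset\Omega$, and every $r\le R$ with $r<R_0$.
\end{itemize}
The constant in \textup{(c)} depends only on $n,p,\Lambda,\theta_0,A$. The constants in \textup{(b)} depend only on $n,p,\Lambda,C_H,\kappa$.
\end{theorem}

In particular, the Harnack inequality is stable under bounded measurable perturbations of the kernel. Here are some examples.
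\begin{itemize}
\item[(i)] Suppose that $t^{n+sp}j(t)$ is almost decreasing. Then $j$ is comparable to the nonincreasing function $\sup_{\tau\ge t}j(\tau)$, and $L(r)\lesssim r^nj(r)\lesssim m(r)$. So $\inf\theta>0$, and (b) is vacuous for small $\theta_0$. Thus the boundedness, H\"older and Harnack estimates of \cite{OS25} hold, in the above form, without the second half of \eqref{OS}. Like those estimates, ours are stable as $s\nearrow1$.
\item[(ii)] For $j(t)=t^{-n}e^{-t}$ and small $r$, we have $\theta(r)\approx1/\log(1/r)$ and $r^nj(r)\approx m(r)$. Condition (b) holds with $R_0=\infty$.
\item[(iii)] For $j(t)=t^{-n}e^{-t^2}$ and $j(t)=t^{-n}\chi_{(0,1)}(t)$, again $\theta(0+)=0$, but \eqref{H1} fails. Solutions are continuous, yet no comparable kernel has a scale-invariant Harnack inequality.
\item[(iv)] The counterexample in \cite{Mal25} is doubling, so it satisfies \eqref{H1}. Hence \eqref{H2} cannot be omitted either.
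\end{itemize}

\begin{remark}
All four theorems persist when a local $p$-Laplace type term is added to $\mathcal L$; see Section~\ref{sec:local}. For $p=2$ they therefore cover the Dirichlet forms of all isotropic unimodal L\'evy processes with jumps, with or without a Gaussian part. This answers the question in \cite{MM22}, with harmonicity understood in the weak sense. We refer to \cite{Che09} for the equivalence with the probabilistic notion. We do not address weak Harnack inequalities with sharp exponents, for which see \cite{OS25,LT26}.
\end{remark}

Section~\ref{sec:pre} collects elementary facts. Section~\ref{sec:sup} contains the supremum estimate on which the rest depends. Theorem~\ref{thm:bdd} is proved in Section~\ref{sec:fund}. In Section~\ref{sec:pos} we prove Theorems~\ref{thm:osc} and~\ref{thm:har} and the implication (b)$\Rightarrow$(c). Section~\ref{sec:nec} completes the proof of Theorem~\ref{thm:char}, and Section~\ref{sec:local} treats the local term.

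\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
The letter $c$ denotes a constant $\ge1$ which may change from line to line. Unless we say otherwise, it depends only on $n,p,\Lambda$. Balls written without a center are concentric, and $\omega_n$ is the area of the unit sphere. Suprema, infima and oscillations of solutions are essential ones.

Let $\E^r$ be defined like $\E$, with the integration restricted to $|x-y|<r$. By symmetry,
\begin{equation}\label{split}
\E(u,\zeta)=\E^r(u,\zeta)+\int_{\R^n}\zeta\,\T_ru\,dx,\qquad
\T_ru(x)\coloneqq\int_{\R^n\setminus B_r(x)}g(u(x)-u(y))K(x,y)\,dy .
\end{equation}

\subsection{Properties of the kernel}\label{sec:kernel}
We have $h(r)=\int\min\{1,|z|/r\}^pj(|z|)\,dz$ and $m(r)=r^n\int_{B_1}|z|^pj(r|z|)\,dz$, and $r^pm(r)$ is nondecreasing. Hence, for $\lambda\ge1$,
\begin{equation}\label{scale}
\begin{gathered}
\lambda^{-p}h(r)\le h(\lambda r)\le h(r),\qquad\lambda^{-p}m(r)\le m(\lambda r)\le\lambda^nm(r),\\
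\lambda^{-p}\theta(r)\le\theta(\lambda r)\le\lambda^{n+p}\theta(r),\qquad r^nj(r)\le c\,m(r).
\end{gathered}
\end{equation}
These inequalities will often be used without mention.

Given $r>0$, put $r_*\coloneqq\inf\{\rho>0:\rho^pm(\rho)\ge\frac12r^pm(r)\}<r$. Then
\begin{equation}\label{dich}
\rho^pm(\rho)\ge\tfrac12r^pm(r)\quad\text{if }\rho\ge r_*,\qquad\qquad j(\rho)\ge c^{-1}r^{-n}m(r)\quad\text{if }\rho<r_* .
\end{equation}
Indeed, in the second case $\frac12r^pm(r)\le\int_{B_r\setminus B_\rho}|z|^pj(|z|)\,dz\le cr^{n+p}j(\rho)$.

The next observation is a form of the UJS condition from the theory of jump processes; cf.\ \cite{CKW19}. Fix a finite set $\mathcal S$ of unit vectors such that, for all $x$ and $\rho>0$, the sets
\[
\Gamma_e\coloneqq\{y:|y-x|\ge\rho,\ (y-x)\cdot e\ge\tfrac78|y-x|\},\qquad e\in\mathcal S,
\]
cover $\R^n\setminus B_\rho(x)$. Expanding the square gives $|y-x-\rho e/2|\le|y-x|-\rho/4$ for $y\in\Gamma_e$. So $\rho/4\le|y-x'|\le|y-x|$ for $x'\in B_{\rho/4}(x+\rho e/2)$, and therefore
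\begin{equation}\label{cone}
\J_\rho u(x)\le\sum_{e\in\mathcal S}\ \inf_{B_{\rho/4}(x+\rho e/2)}\J_{\rho/4}u .
\end{equation}
In particular, for $u$ in our class, $\J_\rho u$ is locally bounded in $\Omega$. Thus the tails are finite, and the integrals in \eqref{split} converge absolutely for every test function.

\subsection{Algebraic inequalities and an iteration lemma}
Distinguishing the cases $b\le a/2$ and $b>a/2$, we see that
\begin{equation}\label{alg1}
g(a-b)\ge2^{1-p}a^{p-1}-2b_+^{p-1}\qquad\text{for }a\ge0,\ b\in\R .
\end{equation}
Exchanging $a$ and $b$ when $b\ge0$, we also get $g(a-b)\le2^p(a^{p-1}+b_-^{p-1})-2^{1-p}b_+^{p-1}$. Hence, at points where $u\ge0$,
\begin{align}
\T_ru&\ge c^{-1}L(r)u^{p-1}-c\,\J_ru_+,\label{Tlow}\\
\T_ru&\le cL(r)u^{p-1}+c\,\J_ru_--c^{-1}\J_ru_+ .\label{Tup}
\end{align}
The following inequalities go back to \cite{DKP16}. We include the short proofs.

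\begin{lemma}
Let $\alpha,\beta\ge0$. Then, for $a,b\in\R$ and for $a,b>0$ respectively,
\begin{align}
g(a-b)(\alpha^pa_+-\beta^pb_+)&\ge c^{-1}|\alpha a_+-\beta b_+|^p-c\max\{a_+,b_+\}^p|\alpha-\beta|^p,\label{alg2}\\
g(a-b)(\alpha^pa^{1-p}-\beta^pb^{1-p})&\le c|\alpha-\beta|^p-c^{-1}\min\{\alpha,\beta\}^p|\log(a/b)|^p .\label{alg3}
\end{align}
\end{lemma}
\begin{proof}
We may assume $a>b$. If $b\le0$, then \eqref{alg2} is clear. If $b>0$, put $\gamma=\max\{\alpha,\beta\}$. Then $\alpha^pa-\beta^pb\ge\gamma^p(a-b)-pa\gamma^{p-1}|\alpha-\beta|$. By Young's inequality, the left side of \eqref{alg2} is at least $\frac12\gamma^p(a-b)^p-ca^p|\alpha-\beta|^p$. It remains to use $|\alpha a-\beta b|\le\gamma(a-b)+a|\alpha-\beta|$.

For \eqref{alg3}, put $\tau=b/a$ and $\lambda=(1+\tau)/2$. By convexity, $\alpha^p\le\lambda^{1-p}\beta^p+(1-\lambda)^{1-p}|\alpha-\beta|^p$. So the left side is at most
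\[
2^{p-1}|\alpha-\beta|^p-\beta^p(1-\tau)^{p-1}(\tau^{1-p}-\lambda^{1-p}).
\]
The factor multiplying $\beta^p$ is positive on $(0,1)$. It is comparable to $(1-\tau)^p$ near $1$ and to $\tau^{1-p}$ near $0$. Hence it is at least $c^{-1}|\log\tau|^p$.
\end{proof}

\begin{lemma}[{\cite[Lemma~6.1]{Giu}}]\label{lem:iter}
Let $f:[r/2,r]\to[0,\infty)$ be bounded. If $f(\sigma)\le\frac12f(\tau)+C_1(\tau-\sigma)^{-\gamma}+C_2$ whenever $\sigma<\tau$, where $C_1,C_2\ge0$ and $\gamma>0$, then $f(r/2)\le c(\gamma)(C_1r^{-\gamma}+C_2)$.
\end{lemma}

\section{Poincar\'e inequalities and a supremum estimate}\label{sec:sup}
Fix $r>0$. Since $j\chi_{(0,r)}$ is nonincreasing, there is a measure $\nu$ on $(0,r]$ such that
\begin{equation}\label{cake}
j(\tau)\chi_{\{\tau<r\}}=\int_{(0,r]}t^{-n-p}\chi_{\{\tau<t\}}\,d\nu(t),\qquad\nu((0,r])=\frac{n+p}{\omega_n}\,r^pm(r).
\end{equation}
The second identity follows from the first by Fubini's theorem. For $f\in L^p(U)$ put
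\[
D_t(f;U)\coloneqq t^{-n-p}\iint_{\{x,y\in U,\ |x-y|<t\}}|f(x)-f(y)|^p\,dx\,dy .
\]
The monotonicity in the next lemma is in the spirit of \cite{BBM01}.

\begin{lemma}\label{lem:poin}
If $U$ is convex and $0<t\le\delta$, then $D_\delta(f;U)\le2^{n+p}D_t(f;U)$. Consequently,
\begin{gather}
\|f\|_{L^p(\R^n)}^p\le c\,\delta^pD_t(f;\R^n)\qquad\text{if }t\le\delta\text{ and }|\{f\ne0\}|\le\tfrac12|B_\delta|,\label{FK}\\
m(r)\fint_{B_{2r}}\int_{B_{2r}}|f(x)-f(y)|^p\,dx\,dy\le c\iint_{\{x,y\in B_{2r},\ |x-y|<r\}}|f(x)-f(y)|^pj(|x-y|)\,dx\,dy .\label{poin}
\end{gather}
\end{lemma}
\begin{proof}
Let $\psi(z)=\int_{U\cap(U-z)}|f(x+z)-f(x)|^p\,dx$ and $N=\lceil\delta/t\rceil\le2\delta/t$. Dividing the segment $[x,x+z]$ into $N$ equal parts gives $\psi(z)\le N^p\psi(z/N)$. Hence $\int_{B_\delta}\psi\le N^{n+p}\int_{B_t}\psi$, which is the first claim. In the situation of \eqref{FK}, $f$ vanishes on at least half of each ball $B_\delta(x)$, so $\|f\|_{L^p}^p\le c\delta^pD_\delta(f;\R^n)$. For \eqref{poin}, take $U=B_{2r}$ and $\delta=4r$, and integrate in $t$ with respect to $\nu$.
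\end{proof}

We now come to the main estimate. Its constant does not depend on $j$.

\begin{proposition}\label{prop:key}
Let $v\in W^{j,p}(B_{2r})$ and $F\ge0$. Suppose that $\E^r(v,\zeta)\le F\int\zeta\,dx$ for all $\zeta=\eta^p(v-k)_+$ with $k\ge0$, $\eta\in C_0^\infty(B_r)$ and $0\le\eta\le1$. Then
\[
\sup_{B_{r/2}}v\le c\bigg(\fint_{B_{2r}}v_+^p\,dx\bigg)^{1/p}+c\left(\frac F{m(r)}\right)^{1/(p-1)} .
\]
\end{proposition}
\begin{proof}
Replacing $K$ by $r^nK(r\cdot,r\cdot)$ and $j$ by $r^nj(r\cdot)$, we may assume $r=1$. By homogeneity, it suffices to prove that $v\le1$ in $B_{1/2}$ if $\int_{B_2}v_+^p\,dx$ and $F/m(1)$ are small enough in terms of $n,p,\Lambda$.

Write $K(x,y)=a(x,y)j(|x-y|)$, with $a$ symmetric and $\Lambda^{-1}\le a\le\Lambda$. By \eqref{cake},
\begin{equation}\label{Et}
\E^1=\int_{(0,1]}\E_t\,d\nu(t),\qquad\E_t(v,\zeta)\coloneqq\frac1{2t^{n+p}}\iint_{\{|x-y|<t\}}g(v(x)-v(y))(\zeta(x)-\zeta(y))a(x,y)\,dx\,dy .
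\end{equation}
Set $r_0=2$ and $r_l=\frac12+2^{-l}$ for $l\ge1$. For $l\ge0$ set
\[
k_l=1-2^{-l},\qquad w_l=(v-k_l)_+,\qquad Y_l=\int_{B_{r_l}}w_l^p\,dx .
\]
We shall fix $\varepsilon>0$ and $i_0\ge1$, depending only on $n,p,\Lambda$, and prove that
\begin{equation}\label{ind}
Y_l\le\varepsilon\,2^{-lp}\,8^{-n(l+1)}\qquad\text{for all }l\ge0 .
\end{equation}
This implies the claim. Since $Y_l\le Y_0$, \eqref{ind} holds for $l\le i_0$ if $Y_0$ is small enough.

Suppose that $i\ge i_0$, and that \eqref{ind} holds for $l\le i$ but fails for $l=i+1$. Choose $\eta\in C_0^\infty(B_{r_i-2^{-i-2}})$ with $0\le\eta\le1$, $\eta=1$ in $B_{r_{i+1}}$ and $|D\eta|\le2^{i+3}$. Put
\[
w=w_{i+1},\qquad\zeta=\eta^pw,\qquad\delta=8^{-i-1},\qquad X=\int(\eta w)^p\,dx .
\]
Then
\begin{equation}\label{fail}
X\ge Y_{i+1}>2^{-p}8^{-n}Y_i,\qquad\text{and in particular}\quad\int\zeta\,dx>0 .
\end{equation}
We show that $\E_t(v,\zeta)\ge c^{-1}\int\zeta\,dx$ for every $t\in(0,1]$.

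\textit{Step 1: The range $\delta<t\le1$.} Take $l\in\{0,\dots,i\}$ with $8^{-l-1}<t\le8^{-l}$, and let $\zeta(x)>0$. Then $v(x)-k_l\ge2^{-l-1}$. Moreover $B_t(x)\subset B_{r_l}$. This is clear for $l=0$, and for $l\ge1$ it follows from $|x|\le r_l-2^{-l-2}$ and $8^{-l}\le2^{-l-2}$. We apply \eqref{alg1} to $v(x)-k_l$ and $v(y)-k_l$, and then use H\"older's inequality and \eqref{ind}:
\begin{align*}
t^{-n}\int_{B_t(x)}g(v(x)-v(y))a(x,y)\,dy&\ge c^{-1}2^{-l(p-1)}-c\,(t^{-n}Y_l)^{(p-1)/p}\\
&\ge\big(c^{-1}-c\,\varepsilon^{(p-1)/p}\big)2^{-l(p-1)} .
\end{align*}
For small $\varepsilon$ this is at least $c^{-1}t^p$. We multiply by $t^{-p}\zeta(x)$ and integrate. By symmetry, this gives $\E_t(v,\zeta)\ge c^{-1}\int\zeta\,dx$.

\textit{Step 2: The range $t\le\delta$.} If $|x-y|<t$ and $\eta(x)\neq\eta(y)$, then $x,y\in B_{r_i}$. So \eqref{alg2} gives
\[
\E_t(v,\zeta)\ge c^{-1}D_t(\eta w;\R^n)-c\,2^{ip}Y_i .
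\]
By Chebyshev's inequality and \eqref{ind},
\[
|\{\eta w>0\}|\le2^{(i+1)p}Y_i\le2^p\varepsilon\delta^n\le\tfrac12|B_\delta|
\]
for small $\varepsilon$. This fixes $\varepsilon$. Now \eqref{FK} and \eqref{fail} yield
\[
\E_t(v,\zeta)\ge(c^{-1}8^{ip}-c\,2^{ip})X,\qquad\int\zeta\,dx\le X+|\{\eta w>0\}|\le c\,2^{ip}X .
\]
If $i_0$ is large, it follows that $\E_t(v,\zeta)\ge\int\zeta\,dx$.

\textit{Step 3: Conclusion.} Integrating with respect to $\nu$ and using \eqref{cake}, we obtain
\[
F\int\zeta\,dx\ge\E^1(v,\zeta)\ge c^{-1}m(1)\int\zeta\,dx .
\]
This is impossible when $F/m(1)$ is small. Hence \eqref{ind} holds.
\end{proof}

\section{Fundamental estimates}\label{sec:fund}
Given a ball $B_{4r}$, let $\eta_r\in C_0^\infty(B_{3r})$ satisfy $0\le\eta_r\le1$, $\eta_r=1$ in $B_{2r}$ and $|D\eta_r|\le2/r$. By \eqref{alg2}, every $v\in W^{j,p}(B_{4r})$ satisfies the Caccioppoli type inequality
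\begin{equation}\label{cacc}
\E^r(v,\eta_r^pv_+)\ge-c\,m(r)\int_{B_{4r}}v_+^p\,dx .
\end{equation}
In what follows we treat the long-range part of \eqref{split} as a source term and keep track of its sign. The usefulness of this sign was observed in \cite{CCV11,Coz17}.

\begin{lemma}\label{lem:up}
If $u$ is a weak subsolution to \eqref{PDE} and $B_{4r}\Subset\Omega$, then
\[
\sup_{B_{r/2}}u\le c\bigg(\theta(r)\fint_{B_{4r}}u_+^p\,dx\bigg)^{1/p}+c\bigg(\frac1{h(r)}\sup_{B_{3r}}\J_ru_+\bigg)^{1/(p-1)} .
\]
\end{lemma}
\begin{proof}
Let $G=\sup_{B_{3r}}\J_ru_+$. If $\theta(r)\ge\frac12$, then \eqref{split} and \eqref{Tlow} allow us to apply Proposition~\ref{prop:key} to $u$ with $F=cG$. This gives the result.

If $\theta(r)<\frac12$, then $L(r)\ge h(r)/2$. Put $k^{p-1}=c_1G/h(r)$ with $c_1$ large. By \eqref{Tlow}, $\T_ru\ge c^{-1}h(r)u^{p-1}$ in $B_{3r}\cap\{u>k\}$. Thus $v=u-k$ satisfies
\[
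\E^r(v,\zeta)\le-c^{-1}h(r)\int v_+^{p-1}\zeta\,dx
\]
for all nonnegative test functions $\zeta$ which vanish outside $B_{3r}\cap\{v>0\}$. Taking $\zeta=\eta_r^pv_+$ and using \eqref{cacc}, we get $\int_{B_{2r}}v_+^p\,dx\le c\,\theta(r)\int_{B_{4r}}u_+^p\,dx$. It remains to apply Proposition~\ref{prop:key} to $v$ with $F=0$.
\end{proof}

Next we turn to the logarithm of a supersolution. The second estimate below is Moser's convexity argument; see \cite{BP16} for a nonlocal version.

\begin{lemma}\label{lem:log}
Let $u$ be a weak supersolution to \eqref{PDE} which is nonnegative in $B_{4r}\Subset\Omega$. Let $k,d>0$ with $\sup_{B_{3r}}\J_ru_-\le h(r)d^{p-1}$, and put $v=\log(k/(u+d))$ in $B_{4r}$. Then
\[
\fint_{B_{2r}}\fint_{B_{2r}}|v(x)-v(y)|^p\,dx\,dy\le\frac c{\theta(r)}\qquad\text{and}\qquad\E^r(v,\zeta)\le c\,h(r)\int\zeta\,dx
\]
for all bounded nonnegative test functions $\zeta$ supported in $B_{3r}$.
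\end{lemma}
\begin{proof}
Put $U=u+d$. By \eqref{Tup}, $\T_ru\le c\,h(r)U^{p-1}$ in $B_{3r}$. Testing with $U^{1-p}\zeta$ gives
\begin{equation}\label{logtest}
-\E^r(U,U^{1-p}\zeta)\le c\,h(r)\int\zeta\,dx .
\end{equation}
For $\zeta=\eta_r^p$, this and \eqref{alg3} bound the right side of \eqref{poin}, with $f=v$, by $cr^nh(r)$. This proves the first estimate.

Since $v(x)-v(y)\le(U(y)-U(x))/U(x)$, we have
\[
g(v(x)-v(y))\zeta(x)\le-g(U(x)-U(y))U(x)^{1-p}\zeta(x).
\]
Adding the same inequality with $x$ and $y$ exchanged, we find $\E^r(v,\zeta)\le-\E^r(U,U^{1-p}\zeta)$. Now \eqref{logtest} gives the second estimate.
\end{proof}

\subsection{Local boundedness}
\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
By Lemma~\ref{lem:up}, $M(\tau)\coloneqq\sup_{B_\tau(x_0)}u_+$ is finite for $\tau\le r$. Put
\[
H^{p-1}=\theta(r)\fint_{B_{2r}(x_0)}u_+^{p-1}\,dx,\qquad T=\tail(u_+;x_0,r).
\]
Let $r/2\le\sigma<\tau\le r$, $\rho=(\tau-\sigma)/4$ and $z\in B_\sigma(x_0)$. By \eqref{scale}, $\theta(\rho)\le(r/\rho)^p\theta(r)$ and $j(\rho)/h(\rho)\le c\rho^{-n}\theta(\rho)$. Therefore
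\begin{align*}
\theta(\rho)\fint_{B_{4\rho}(z)}u_+^p\,dx&\le c(r/\rho)^{n+p}M(\tau)H^{p-1},\\
\frac1{h(\rho)}\sup_{B_{3\rho}(z)}\J_\rho u_+&\le\frac{j(\rho)}{h(\rho)}\int_{B_{2r}(x_0)}u_+^{p-1}\,dx+T^{p-1}\le c(r/\rho)^{n+p}H^{p-1}+T^{p-1} .
\end{align*}
Lemma~\ref{lem:up} in the balls $B_{4\rho}(z)$, together with Young's inequality, gives
\[
M(\sigma)\le\tfrac12M(\tau)+c(r/\rho)^{(n+p)/(p-1)}H+cT .
\]
We conclude by Lemma~\ref{lem:iter}.
\end{proof}

\section{Expansion of positivity}\label{sec:pos}
We prove two lower bounds. The first needs a lower bound on $\theta(r)$, while the second holds at every scale.

\begin{lemma}\label{lem:growth}
Let $u$ be a weak supersolution to \eqref{PDE} which is nonnegative in $B_{4r}\Subset\Omega$. Let $k,\sigma,\theta_1>0$. If $\theta(r)\ge\theta_1$ and $|B_{2r}\cap\{u\ge k\}|\ge\sigma|B_{2r}|$, then, with $c=c(n,p,\Lambda,\theta_1,\sigma)$,
\[
k\le c\inf_{B_{r/2}}u+c\bigg(\frac1{h(r)}\sup_{B_{3r}}\J_ru_-\bigg)^{1/(p-1)} .
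\]
\end{lemma}
\begin{proof}
Let $d$ and $v$ be as in Lemma~\ref{lem:log}. Since $v\le0$ where $u\ge k$, that lemma gives $\fint_{B_{2r}}v_+^p\,dx\le c/(\sigma\theta_1)$. As $v$ is bounded above, it also shows that Proposition~\ref{prop:key} applies with $F=c\,h(r)$. Hence $v\le c(n,p,\Lambda,\theta_1,\sigma)$ in $B_{r/2}$, that is, $k\le c(u+d)$ there. Now take the infimum over admissible $d$.
\end{proof}

\begin{lemma}\label{lem:jump}
If $u$ is a weak supersolution to \eqref{PDE} which is nonnegative in $B_{4r}\Subset\Omega$, then
\[
\inf_{B_{3r}}\J_ru_+\le c\,h(r)\Big(\inf_{B_{r/2}}u\Big)^{p-1}+c\sup_{B_{3r}}\J_ru_- .
\]
\end{lemma}
\begin{proof}
Let $G$ be the left side. We may assume $\sup_{B_{3r}}\J_ru_-<\varepsilon G$, where $\varepsilon=\varepsilon(n,p,\Lambda)$ is small. Put $k^{p-1}=\varepsilon G/h(r)$ and $v=k-u$. By \eqref{Tup}, $\T_ru\le-c^{-1}G$ in $B_{3r}\cap\{v>0\}$. So $\E^r(v,\zeta)\le-c^{-1}G\int\zeta\,dx$ for all nonnegative test functions which vanish outside this set.

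Take $\zeta=\eta_r^pv_+$. Since $v\le k$ in $B_{4r}$, \eqref{cacc} gives $G\fint_{B_{2r}}v_+\,dx\le c\,m(r)k^p$. Hence $\fint_{B_{2r}}v_+^p\,dx\le c\,\varepsilon k^p$. For small $\varepsilon$, Proposition~\ref{prop:key} with $F=0$ shows that $v\le k/2$ in $B_{r/2}$. That is, $u\ge k/2$ there.
\end{proof}

\subsection{Continuity}
Following \cite{KM17}, we choose the radii so that $h$ grows geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $x_0=0$ and
\[
k_0=2\sup_{B_{r/2}}|u|+\bigg(\fint_{B_{2r}}|u|^{p-1}\,dx\bigg)^{1/(p-1)}+\tail(u;0,r).
\]
By Theorem~\ref{thm:bdd}, $k_0$ is at most $c$ times the bracket in the statement. Let $M\ge4\cdot12^p$ and $\delta\in(0,\frac12]$ be constants to be chosen. Put $\rho_0=r/2$, and define $\rho_{i+1}$ by $h(2\rho_{i+1})=Mh(\rho_i)$ as long as this is possible. Then $2\rho_{i+1}\le\rho_i/12$ and $Mh(\rho_i)\le h(\rho_{i+1})\le2^pMh(\rho_i)$. We claim that
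\begin{equation}\label{oscind}
\osc_{B_{\rho_i}}u\le k_i\coloneqq(1-\delta)^ik_0 .
\end{equation}

This holds for $i=0$. Assume it up to the index $i$, and put $\rho=2\rho_{i+1}$. The solutions $u_1=u-\inf_{B_{\rho_i}}u$ and $u_2=k_i-u_1$ are nonnegative in $B_{\rho_i}$. Their negative parts are at most $k_{l-1}$ in $B_{\rho_{l-1}}$ for $1\le l\le i$, and at most $|u|+k_0$ everywhere. If $x\in B_{3\rho}$ and $y\notin B_{\rho_l}$ with $0\le l\le i$, then $|x-y|\ge\rho_l/2$. Thus, for $w\in\{u_1,u_2\}$,
\begin{align*}
\sup_{B_{3\rho}}\J_\rho w_-&\le\sum_{l=1}^ik_{l-1}^{p-1}L(\rho_l/2)+c\,k_0^{p-1}h(r)\\
&\le c\,k_i^{p-1}h(\rho_i)\sum_{l=0}^i\left(\frac{2^{p-1}}M\right)^{i-l}\le\frac cM\,k_i^{p-1}h(\rho).
\end{align*}

Let $\theta_1=8^{-n-p}/2$. Suppose first that $\theta(\rho)\ge\theta_1$. One of $u_1,u_2$ is at least $k_i/2$ on half of $B_{2\rho}$, and we apply Lemma~\ref{lem:growth} to it.

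Suppose next that $\theta(\rho)<\theta_1$. Then $L(8\rho)=h(8\rho)-m(8\rho)\ge8^{-p}h(\rho)/2$, while $L(2\rho_i)\le h(\rho)/M$. Hence
\[
\int_{B_{\rho_i}\setminus B_{4\rho}}j(2|y|)\,dy=2^{-n}\big(L(8\rho)-L(2\rho_i)\big)\ge c^{-1}h(\rho).
\]
One of $u_1,u_2$, say $w$, is at least $k_i/2$ on a set carrying half of this integral. For $x\in B_{3\rho}$ and $|y|\ge4\rho$ we have $\rho\le|x-y|\le2|y|$. So $\inf_{B_{3\rho}}\J_\rho w_+\ge c^{-1}k_i^{p-1}h(\rho)$, and we apply Lemma~\ref{lem:jump}.

In both cases, one of $u_1,u_2$ is at least $(c^{-1}-cM^{-1/(p-1)})k_i$ in $B_{\rho_{i+1}}$, with $c$ independent of $M$ and $\delta$. Choosing $M$ large and then $\delta$ small, we obtain \eqref{oscind} for $i+1$.

Finally, given $\rho\le r/2$, let $i$ be the largest index with $\rho_i\ge\rho$. Whether or not $\rho_{i+1}$ exists, $h(\rho)\le2^pMh(\rho_i)\le2^p(2^pM)^{i+1}h(r)$. The estimate follows with $(2^pM)^{-\alpha}=1-\delta$. The last assertions of the theorem follow from $h(0+)=\int j(|z|)\,dz$ and $-rh'=p\theta h$.
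\end{proof}

\subsection{Nonlocal Harnack inequality}
We begin with a reduction. Let $u$ be a weak solution which is nonnegative in $B_{2R}(x_0)\Subset\Omega$, let $r\le R$, and let
\[
d>(h(R)/h(r))^{1/(p-1)}\tail(u_-;x_0,R).
\]
Replace $u$ by $u+d$. Then $u\ge d$ and $\J_\rho u_-\le h(\rho)d^{p-1}$ in $B_r(x_0)$ for all $\rho\le r$. So the terms with $u_-$ in Lemmas~\ref{lem:growth} and~\ref{lem:jump} can be dropped in every ball $B_{4\rho}(z)\subset B_r(x_0)$.

To obtain \eqref{harnack}, it suffices to prove $\sup u\le c\inf u$ on each ball of radius $r/1600$ centered in $B_{r/2}(x_0)$. Indeed, we can then chain a bounded number of such balls and let $d$ decrease. We move the center of such a ball to the origin and rename $r/200$ as $r$. Thus we work in the following setting:
\begin{equation}\tag{S}\label{S}
\parbox{0.85\textwidth}{$u$ is a weak solution which is positive in $B_{100r}\Subset\Omega$, and Lemmas~\ref{lem:growth} and~\ref{lem:jump} hold for $u$, without the terms containing $u_-$, in all balls $B_{4\rho}(z)\subset B_{100r}$.}
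\end{equation}
Our goal is
\begin{equation}\label{goal}
\sup_{B_{r/8}}u\le c\inf_{B_{r/8}}u .
\end{equation}

A lower bound on $\theta(r)$ gives no uniform lower bound on $\theta$ at smaller scales. The next lemma uses the dichotomy \eqref{dich} to pass over those scales.

\begin{lemma}\label{lem:poly}
Assume \eqref{S} and $\theta(r)\ge\theta_1$. There is $\beta=\beta(n,p,\Lambda,\theta_1)>0$ with the following property. If $z\in B_{3r}$, $\rho\le r$ and $|B_\rho(z)\cap\{u\ge k\}|\ge\sigma|B_\rho|$, then
\[
k\le c\,(r/\rho)^\beta\inf_{B_r}u,\qquad c=c(n,p,\Lambda,\theta_1,\sigma).
\]
\end{lemma}
\begin{proof}
Since $\tau^ph(\tau)$ is nondecreasing, \eqref{dich} gives $\theta(\tau)\ge\theta_1/2$ for $r_*\le\tau\le r$. By \eqref{scale}, $\theta(\tau)\ge\theta_1/c$ for $r_*/5\le\tau\le20r$.

Suppose first that $\rho\ge r_*/20$. In this case we allow $z\in B_{4r}$. Lemma~\ref{lem:growth} with the radius $4\rho$ gives $k\le c\inf_{B_{2\rho}(z)}u$. For $\rho\le\tau\le5r$, the same lemma with the radius $4\tau$ and the density $8^{-n}$ gives
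\[
\inf_{B_\tau(z)}u\le c_1\inf_{B_{2\tau}(z)}u,
\]
with $c_1$ independent of $\sigma$. We double the radius until it exceeds $5r$, when the ball contains $B_r$. This proves the claim with the exponent $\log_2c_1$.

Suppose now that $\rho<r_*/20$. Put $\tau=r_*/10$ and choose $z'$ with $|z'-z|=5\tau$, so that $z'\in B_{4r}$. For $x\in B_{3\tau}(z')$ and $y\in B_\rho(z)$ we have $\tau\le|x-y|<r_*$. By \eqref{dich},
\[
\inf_{B_{3\tau}(z')}\J_\tau u_+\ge c^{-1}\sigma(\rho/r)^nm(r)k^{p-1} .
\]
Since $h(\tau)\le(r/\rho)^ph(r)$, Lemma~\ref{lem:jump} gives $u^{p-1}\ge c^{-1}\sigma\theta_1(\rho/r)^{n+p}k^{p-1}$ in $B_{\tau/2}(z')$. The first case applies to this ball, whose radius exceeds $\rho$. So we may take $\beta=\log_2c_1+(n+p)/(p-1)$.
\end{proof}

\begin{proposition}\label{prop:large}
Assume \eqref{S} and $\theta(r)\ge\theta_1$. Then \eqref{goal} holds with $c=c(n,p,\Lambda,\theta_1)$.
\end{proposition}
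\begin{proof}
Constants may depend on $\theta_1$ in this proof. Let $I=\inf_{B_r}u$, $x\in B_{2r}$ and $\rho\le r$. We apply Lemma~\ref{lem:jump} with the radius $\rho/12$ to each term in \eqref{cone}, and then Lemma~\ref{lem:poly} to the balls $B_{\rho/24}(x+\rho e/2)$. This gives
\begin{equation}\label{tailI}
\J_\rho u_+(x)\le c\,h(\rho)\big[(r/\rho)^\beta I\big]^{p-1} .
\end{equation}

We finish with the Krylov--Safonov argument, used for nonlocal equations in \cite{CS09}. Let
\[
M=\sup_{0<\rho\le r}\rho^\beta\sup_{B_{2r-\rho}}u,
\]
which is finite by Theorem~\ref{thm:bdd}. Choose $\rho$ such that $S\coloneqq\sup_{B_{2r-\rho}}u$ satisfies $\rho^\beta S\ge M/2$. Then $u\le2^{\beta+1}S$ in $B_{2r-\rho/2}$. By a finite covering, there is $z\in B_{2r-\rho}$ with $\sup_{B_{\rho/16}(z)}u\ge S$. Lemma~\ref{lem:up} with the radius $\rho/8$ and \eqref{tailI} give
\[
S\le c\bigg(\fint_{B_{\rho/2}(z)}u^p\,dx\bigg)^{1/p}+c\,(r/\rho)^\beta I .
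\]
Suppose that the first term is at least $S/2$. Since $u\le2^{\beta+1}S$ in $B_{\rho/2}(z)$, we have $u\ge S/c$ on a portion $\sigma=\sigma(n,p,\Lambda,\theta_1)$ of this ball. Lemma~\ref{lem:poly} then gives $S\le c(r/\rho)^\beta I$. If the first term is less than $S/2$, the same bound is immediate. Thus $\sup_{B_r}u\le r^{-\beta}M\le cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:har}]
By \eqref{scale}, $\theta(r/200)\ge200^{-n-p}\theta_1$. The theorem follows from the reduction above and Proposition~\ref{prop:large}.
\end{proof}

At the scales where $\theta$ is small, a solution is comparable to a weighted average of itself.

\begin{proposition}\label{prop:small}
Assume \eqref{S}, condition \textup{(b)} of Theorem~\ref{thm:char}, and $r<R_0$. There are $\theta_1>0$ and $c$, depending only on $n,p,\Lambda,\theta_0,A$, such that if $\theta(r)\le\theta_1$, then
\[
c^{-1}W\le u^{p-1}\le cW\quad\text{in }B_{r/8},\qquad\text{where}\quad W\coloneqq\frac1{h(r)}\int_{\R^n}u_+(y)^{p-1}j(r+|y|)\,dy .
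\]
\end{proposition}
\begin{proof}
Constants may depend on $A$, but not on $\theta_1$. Put $N=\lceil Ap/(p-1)\rceil$ and $\rho=r/(32N)$. We require $(32N)^p\theta_1\le\theta_0$. Then \eqref{H1} holds at both scales $\rho$ and $r$, and \eqref{H2} holds at the scale $r$. Applying \eqref{H1} at the scale $\rho$ a total of $64N$ times, we get
\begin{equation}\label{comp}
j(r+|y|)\le j(|x-y|)\le c\,j(|x-y|+2r)\le c\,j(r+|y|)\qquad\text{for }x\in B_r,\ |y-x|\ge\rho .
\end{equation}
In particular, $W$ is finite and $\J_\rho u_+\le c\,h(r)W$ in $B_r$.

Let $M(\tau)=\sup_{B_\tau}u$. By Theorem~\ref{thm:bdd}, \eqref{comp}, the inequality $j(r)\le A^2j(3r)$ and \eqref{H2},
\[
M(r/2)^{p-1}\le c\fint_{B_{2r}}u^{p-1}\,dx+cW\le c\left(\frac{h(r)}{r^nj(r)}+1\right)W\le c\,\theta(r)^{-A}W .
\]
On the other hand, Lemma~\ref{lem:up} with the radius $\rho$ gives
\[
M(\tau)\le c\,\theta(r)^{1/p}M(\tau+4\rho)+cW^{1/(p-1)}\qquad\text{whenever }\tau+4\rho\le r/2 .
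\]
We use this $N$ times, starting from $\tau=r/4$. Since $N/p\ge A/(p-1)$, we obtain
\[
M(r/4)\le c\,\theta(r)^{N/p}M(r/2)+cW^{1/(p-1)}\le cW^{1/(p-1)} .
\]

For the lower bound, let $z\in B_{r/8}$ and $x\in B_{3\rho}(z)$. Then $B_\rho(x)\subset B_{r/4}$. By \eqref{comp}, \eqref{scale} and the upper bound,
\[
\J_\rho u_+(x)\ge h(r)W-j(r)\int_{B_{r/4}}u^{p-1}\,dy\ge(1-c\,\theta(r))h(r)W\ge\tfrac12h(r)W
\]
if $\theta_1$ is small. Lemma~\ref{lem:jump} gives $u^{p-1}\ge W/c$ in $B_{\rho/2}(z)$.
\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:small} together prove \eqref{goal} for all $r<R_0$. Hence (b) implies (c) in Theorem~\ref{thm:char}. Clearly (c) implies (a), with $\kappa=1/8$.

\section{Necessity of the conditions}\label{sec:nec}
We first explain how the solutions used below are obtained. For a bounded open set $D$, let $X(D)$ consist of all $w\in W^{j,p}(\R^n)$ which vanish outside $D$. Integrating \eqref{FK} with respect to $\nu$, with $\delta=r$ large, we see that $\E(w,w)^{1/p}$ is an equivalent norm on the reflexive space $X(D)$. So, for $\varphi\in W^{j,p}(\R^n)$, the energy $\E(w,w)$ attains its minimum on each nonempty closed convex subset of $\varphi+X(D)$. If that subset is preserved by the map $w\mapsto\min\{w_+,1\}$, which does not increase the energy, then there is a minimizer with values in $[0,1]$.

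Solutions with localized exterior data also underlie the counterexamples in \cite{GK18,MM22}. Here we estimate them by the lemmas of Sections~\ref{sec:fund} and~\ref{sec:pos}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
It remains to show that (a) implies (b). Constants may now depend also on $C_H$ and $\kappa$.

Let $u\ge0$ be a bounded weak solution in $B_r$, with $r<R_0$. We apply (a) in the balls $B_{r-|x|}(x)$, with $x$ moving along a radius. A point of $B_{r-\rho}$ is joined to the origin in at most $c\log(r/\rho)$ steps. So there is $\gamma>0$ such that
\begin{equation}\label{chain}
\sup_{B_{r-\rho}}u^{p-1}\le c\,(r/\rho)^\gamma\inf_{B_{r-\rho}}u^{p-1}\qquad\text{for }0<\rho\le r/2 .
\end{equation}
Fix $r<R_0$ with $\theta\coloneqq\theta(r)\le\theta_0$. The constant $\theta_0\le16^{-p}/2$ will be decreased finitely many times. Put
\[
Q\coloneqq r^nj(r/8)/h(r).
\]

\textit{Step 1: The potential of a shell.} Let $u$, with $0\le u\le1$, minimize the energy among all $w\in X(B_{3r})$ with $w\ge1$ in $B_{2r}\setminus B_r$. Then $u$ is a weak supersolution in $B_{3r}$ and a weak solution in $B_r$. We have $\J_{r/8}u\le|B_{3r}|j(r/8)$. So \eqref{chain} and Lemma~\ref{lem:up} give
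\[
\sup_{B_{r/2}}u\le c\sup_{B_{r/16}}u\le c\,\theta^{1/p}\sup_{B_{r/2}}u+c\,Q^{1/(p-1)} .
\]
For small $\theta_0$ the first term on the right can be absorbed. Using \eqref{chain} again, we get
\begin{equation}\label{shell}
\sup_{B_{r-\rho}}u^{p-1}\le c\,(r/\rho)^\gamma Q\qquad\text{for }0<\rho\le r/2 .
\end{equation}

\textit{Step 2: Lower bounds for $Q$.} Let $\rho\le r/16$ and $\tau=\rho/10$, and let $e$ be a unit vector. Put $z=(r-5\tau)e$. Then $u=1$ in $B_\tau((r+\tau)e)$, and the distance between a point of this ball and a point of $B_{3\tau}(z)$ lies in $[\tau,\rho]$. By Lemma~\ref{lem:jump}, $u^{p-1}\ge c^{-1}\rho^nj(\rho)/h(\rho)$ in $B_{\tau/2}(z)\subset B_{r-\tau}$. Comparing with \eqref{shell}, we obtain
\begin{equation}\label{lowscale}
\frac{\rho^nj(\rho)}{h(\rho)}\le c\,(r/\rho)^\gamma Q\qquad\text{for }0<\rho\le r/16 .
\end{equation}
The choice $\rho=r/16$ gives
\begin{equation}\label{doub}
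j(r/16)\le c_2\,j(r/8).
\end{equation}

Now take $\rho=\theta^{1/p}r\le r/16$. Then $h(\rho)\le(r/\rho)^pm(r)+L(r)\le2h(r)$. We use the dichotomy \eqref{dich}.

If $\rho<r_*$, then $\rho^nj(\rho)/h(\rho)\ge c^{-1}(\rho/r)^n\theta$, and we apply \eqref{lowscale}.

If $\rho\ge r_*$, then $m(\rho)\ge h(r)/2$, so $\theta(\rho)\ge\frac14$. Since $u=1$ on at least half of $B_{2\rho}(re)$, Lemma~\ref{lem:growth} gives $u\ge c^{-1}$ in $B_{\rho/2}(re)$. This ball meets $B_{r-\rho/4}$, so \eqref{shell} gives $1\le c(r/\rho)^\gamma Q$.

In both cases,
\begin{equation}\label{Qlow}
Q\ge c^{-1}\theta^{1+(n+\gamma)/p} .
\end{equation}

\textit{Step 3: A distant source.} Put $a=r/32$ and $b=a/20$, and let $t\ge61b$. Choose $\varphi\in C_0^\infty(B_b(te))$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{b/2}(te)$. Note that $\varphi=0$ in $B_{3a}$. Let $u$, with $0\le u\le1$, now minimize the energy over $\varphi+X(B_a)$. Then $\E(u,\zeta)=0$ for all $\zeta\in X(B_a)$. We claim that
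\begin{equation}\label{maxp}
u\le k\quad\text{in }B_a,\qquad\text{where}\quad k^{p-1}=c_3\,b^nj(t-21b)/h(b)
\end{equation}
and $c_3$ is large.

Indeed, $\J_{2a}u\le|B_b|j(t-21b)$ in $B_a$. Also $L(2a)\ge h(2a)/2\ge h(b)/c$, because $\theta(2a)\le\frac12$. So \eqref{Tlow} gives $\T_{2a}u>0$ in $B_a\cap\{u>k\}$. The function $\zeta=(u-\varphi-k)_+$ belongs to $X(B_a)$ and equals $(u-k)_+$ in $B_{3a}$. Hence $\E^{2a}(u,\zeta)\ge0$. By \eqref{split}, $\int\zeta\,\T_{2a}u\,dx\le0$. Thus $\zeta=0$, which is \eqref{maxp}.

Let $z_\pm=\pm14be$, so that $B_{4b}(z_\pm)\Subset B_a$. For $y\in B_b(te)$ we have
\[
b\le|x-y|\le t-10b\quad\text{if }x\in B_{3b}(z_+),\qquad|x-y|\ge t+10b\quad\text{if }x\in B_{3b}(z_-).
\]
Lemma~\ref{lem:jump} at $z_+$ gives
\[
\inf_{B_{b/2}(z_+)}u^{p-1}\ge c^{-1}\frac{b^nj(t-10b)}{h(b)} .
\]
By \eqref{maxp}, $\J_bu\le|B_a|j(b)k^{p-1}+|B_b|j(t+10b)$ in $B_{3b}(z_-)$. Moreover $b^nj(b)/h(b)\le c\,\theta(b)\le c\,\theta$. So Lemma~\ref{lem:up} at $z_-$ gives
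\[
\sup_{B_{b/2}(z_-)}u^{p-1}\le c\,\theta^{1-1/p}k^{p-1}+c\,\frac{b^nj(t+10b)}{h(b)} .
\]
Both small balls lie in $B_{3a/4}$, where \eqref{chain} applies with $a$ in place of $r$. Therefore
\[
j(t-10b)\le c_4\,j(t+10b)+c_4\,\theta^{1-1/p}j(t-21b).
\]
Write $j_l=j(la)$ and take $t=la+10b$. Since $j$ is nonincreasing, we obtain
\begin{equation}\label{rec}
j_l\le c_4\,j_{l+1}+c_4\,\theta^{1-1/p}j_{l-1}\qquad\text{for all integers }l\ge3 .
\end{equation}

\textit{Step 4: Conclusion.} Let $D=\max\{c_2,2c_4\}$, and decrease $\theta_0$ so that $c_4D\theta_0^{1-1/p}\le\frac12$. By \eqref{doub}, $j_2\le c_2j_4\le Dj_3$. If $j_{l-1}\le Dj_l$ for some $l\ge3$, then the last term in \eqref{rec} can be absorbed, and $j_l\le Dj_{l+1}$. By induction, $j_l\le Dj_{l+1}$ for all $l\ge2$. Since $r=32a$, it follows that
\[
j(t)\le D^{33}j(t+r)\qquad\text{for all }t\ge r/16 .
\]
This contains \eqref{H1}. It also gives $j(r/8)\le D^{33}j(r)$, so \eqref{Qlow} becomes
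\[
r^nj(r)\ge c^{-1}\theta^{1+(n+\gamma)/p}h(r).
\]
As $\theta\le\frac12$, this implies \eqref{H2} for large $A$.
\end{proof}

\section{Equations with a local term}\label{sec:local}
Let $b_0>0$, and let $a_0$ be measurable with $\Lambda^{-1}\le a_0\le\Lambda$. Consider
\begin{equation}\label{mixed}
-b_0\operatorname{div}(a_0|Du|^{p-2}Du)+\mathcal Lu=0 .
\end{equation}
We replace $W^{j,p}$ by $W^{j,p}\cap W^{1,p}$, and add $b_0\int a_0|Du|^{p-2}Du\cdot D\zeta\,dx$ to $\E$ and to $\E^r$. We also replace $m(r)$ by $m(r)+b_0r^{-p}$, and keep the definitions $h=m+L$ and $\theta=m/h$.

\begin{theorem}
With these conventions, Theorems~\ref{thm:bdd}--\ref{thm:char} hold for \eqref{mixed}, with constants independent of $b_0$. In Theorem~\ref{thm:char}, ``kernel'' now means a pair $(K,a_0)$.
\end{theorem}
\begin{proof}
The relations \eqref{scale} and \eqref{dich} still hold. Now $r_*$ may vanish, in which case the alternatives below $r_*$ do not occur. The long-range terms $\T_r$ and $\J_r$ are unchanged.

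In Section~\ref{sec:sup}, give $\nu$ an atom of mass $(n+p)b_0/\omega_n$ at $t=0$, and set
\[
D_0(f;U)=\frac{\omega_n}{n+p}\int_U|Df|^p\,dx,\qquad\E_0(v,\zeta)=\frac{\omega_n}{n+p}\int a_0|Dv|^{p-2}Dv\cdot D\zeta\,dx .
\]
Then the formula for the mass of $\nu$ and \eqref{Et} remain true, with $t\in[0,r]$. For convex $U$, integration along segments gives $D_\delta\le D_0$. So \eqref{FK} holds for $t=0$, and \eqref{poin} holds with $b_0\int_{B_{2r}}|Df|^p\,dx$ added on the right.

It remains to replace \eqref{alg2}, \eqref{alg3} and the convexity inequality in Lemma~\ref{lem:log} for $t=0$. For $U>0$, $\zeta\ge0$ and a constant $k>0$, the product rule and Young's inequality give
\begin{align*}
\E_0(v,\eta^pv_+)&\ge c^{-1}\|D(\eta v_+)\|_{L^p}^p-c\|v_+D\eta\|_{L^p}^p,\\
\E_0(U,\eta^pU^{1-p})&\le c\|D\eta\|_{L^p}^p-c^{-1}\|\eta D\log U\|_{L^p}^p,\\
\E_0(\log(k/U),\zeta)&\le-\E_0(U,U^{1-p}\zeta).
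\end{align*}
Thus $t=0$ is covered by Step~2 of Proposition~\ref{prop:key}, and \eqref{cacc} and Lemma~\ref{lem:log} hold. Finally, truncation does not increase the local energy, and $\E_0(u,(u-k)_+)\ge0$. The remaining arguments use no other property of the short-range part of the form.
\end{proof}

\end{document}
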